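\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\begin{document}

\title{On the Least Setting Dependence of EPR Models with Time-Related Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an Einstein-local model with time delays that reproduces the singlet for all coplanar settings with coincidence probability $3-3/\sqrt2=0.8786\ldots$, the largest value possible. For all settings in space we show that the least possible bound on a setting dependent density is $(2+\sqrt2)/3$, and we give a local model with coincidence probability $0.8215\ldots$.
\end{abstract}

Hess and Philipp \cite{hp1}, \cite{hp2} have maintained that time-related parameters allow the joint density of an EPR model to depend on both settings, and thereby to give the singlet correlations, without any breach of Einstein locality. Myrvold \cite{myr} and Gill, Weihs, Zeilinger and \.Zukowski \cite{gwzz} objected that their model is nonlocal. Larsson and Gill (LG) \cite{lg} then showed, along lines also found by Pascazio \cite{pas}, that time does have such an effect when pairs are identified by a coincidence window. LG proved that the coincidence probability of a local model of the singlet is at most
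\[
\gamma_*=3-3/\sqrt2=0.87867\ldots,
\]
and they attained this value at the four setting pairs of the CHSH inequality \cite{chsh}. Their correlation function is not a cosine, and they left that point for further research.

The question that remains is how much setting dependence is needed for the whole cosine. One might expect infinitely many settings to need more than four pairs do. We show that they do not, both for local delays with coplanar settings and for general densities with arbitrary settings. We first fix the notation and state the results.

The stations $S_1$ and $S_2$ have unit vectors $\va,\vb$ as settings, at an angle $\theta\in[0,\pi]$. A parameter $\lambda$ collects the source variables, the clock time of emission and all random numbers used by the instruments. Its distribution $P$ does not depend on the settings. The outcomes are $A(\va,\lambda)=\pm1$ and $B(\vb,\lambda)=\pm1$. We reverse the sign of the outcome at $S_2$ throughout. The singlet then predicts unbiased outcomes that agree with probability $\cos^2(\theta/2)$.

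A \emph{local model} has, in addition, delays $T_1(\va,\lambda)$ and $T_2(\vb,\lambda)$, measured in units of the coincidence window. Emissions are spaced so that different pairs cannot be confused. A pair is counted on the event $C_{\va\vb}=\{|T_1-T_2|\le1\}$. With respect to $P$ the counted pairs have the density
\begin{equation}\label{rho}
\rho_{\va\vb}=1_{C_{\va\vb}}/P(C_{\va\vb}),
\end{equation}
which depends on both settings although neither station knows the setting of the other. More generally we may admit any probability densities $\rho_{\va\vb}$, whatever their origin, and measure the setting dependence by the least constant $K$ such that $\rho_{\va\vb}\le K$ for all $\va,\vb$. Thus $K=1$ means no dependence, and $K=1/\inf P(C_{\va\vb})$ for a local model. A model \emph{reproduces the singlet} if $(A,B)$ has the singlet distribution under $\rho_{\va\vb}\,dP$ for every pair of settings considered. We prove the following.

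\begin{itemize}
\item[(I)] \emph{There is a local model that reproduces the singlet for all coplanar settings and has $P(C_{\va\vb})=\gamma_*$ for every pair of them. No local model does so with $\inf P(C_{\va\vb})>\gamma_*$.}
\item[(II)] \emph{Among all models with setting dependent densities that reproduce the singlet for all settings in space, the minimum of $K$ is $1/\gamma_*=(2+\sqrt2)/3$.}
\item[(III)] \emph{There is a local model that reproduces the singlet for all settings in space and has, for every pair of them,
\[
P(C_{\va\vb})=\gamma_1=\frac1{1+\mu}=0.8215\ldots,\qquad
\mu=\max_{x>0}\frac{-\sin x}{x}=0.2172\ldots.
\]}
\end{itemize}
Statement (I) covers all experiments with linear polarizers. The densities that attain (II) are not claimed to arise from local delays.

These values should be compared with earlier ones. Jogenfors and Larsson \cite{jl} found the exact thresholds for the chained inequalities, each at its own finite set of setting pairs. The delay model of \cite{zdm} approaches the cosine as its coincidence probability tends to zero, and the one examined in \cite{gill} approximates it at about $0.55$. The detection model of Gisin and Gisin \cite{gg} is exact and counts half of the pairs. The best value for the whole cosine that we can extract from the literature is $3/4$. It follows by combining the simulation of the singlet by one Popescu--Rohrlich box \cite{cgmp} with the LG model, which imitates such a box at that rate. As for (II), Hall's model \cite{hall} has $K=1/\alpha$, where $\alpha=0.87856\ldots$ is the constant of Goemans and Williamson \cite{gw}. The distance from $\alpha$ to $\gamma_*$ is small, but Hall's hemispheres cannot close it. Improvements on $\alpha$ in low dimension are known for the Max-Cut problem \cite{az}, \cite{cgl}, where only the probability of disagreement is bounded from below. Here agreement and disagreement must be controlled together.

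Before constructing the models we recall the bound, which is that of LG in the language of densities. Take coplanar settings at the angles $0,\pi/2$ in $S_1$ and $\pm\pi/4$ in $S_2$. Consider the three events that the outcomes agree for a pair at distance $\pi/4$, and the event that they disagree for the pair at distance $3\pi/4$. For any $\lambda$ at most three of these four events occur. Each has probability $\cos^2(\pi/8)$ under its own density, and so at least $K^{-1}\cos^2(\pi/8)$ under $P$. Hence
\begin{equation}\label{bound}
3K\ge4\cos^2(\pi/8)=2+\sqrt2 .
\end{equation}
This is the negative half of (I) and (II). It also shows which part of the claim in \cite{hp2} cannot be kept. Instrument parameters computed from the local setting and a common clock are functions of that setting and $\lambda$. Their joint distribution may well depend on both settings. But if the settings are chosen freely and every pair is counted, then $K=1$, and Eq.~(\ref{bound}) excludes the singlet.

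We now come to the local models. Both rest on one construction, which yields a whole class of correlation functions.

\medskip\noindent
{\bf Lemma.} \emph{Let $g$ be twice continuously differentiable on $[0,\pi]$, with $g(0)=1$, $g'(0)=0$, $g(\pi-\theta)=-g(\theta)$, and $g''\le0$ on $[0,\pi/2]$. Let $\gamma>0$ and put
\begin{equation}\label{r}
r(\theta)=\pi-\theta-\frac{\pi\gamma}{2}\,\bigl(1+g(\theta)\bigr).
\end{equation}
Suppose that $r(\theta_0)=r'(\theta_0)=0$, where either $\theta_0=\pi/4$, or else $\pi/4<\theta_0\le\pi/3$ and $r'(2\theta_0)\ge1/2$. Then there is a local model for coplanar settings with $P(C_{\va\vb})=\gamma$ for all pairs, in which the counted outcomes are unbiased and have correlation $g(\theta)$.}
\medskip

To prove this, describe the settings by angles $a,b$. Let $\phi$ be a common angle, uniform on $[0,2\pi)$, and put
\[
x=a-\phi,\qquad y=b-\phi,\qquad A=\sgn\sin x,\qquad B=\sgn\sin y .
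\]
Write $[x]\in[0,\pi)$ for $x$ modulo $\pi$, and $\eta=\pi-\theta$. The outcomes agree with probability $\eta/\pi$. On that event the smaller of $[x],[y]$ is uniform on $[0,\eta)$ and the larger exceeds it by $\theta$. By the \emph{loss} of a rule for the delays we mean $\pi P(A=B,\ |T_1-T_2|>1)$. We shall mix two kinds of rules so that the loss is exactly $r(\theta)$.

A rule of the first kind has a parameter $c\in(0,\pi-\theta_0]$ and sets
\[
T_1=[x]/(\pi-c),\qquad T_2=[y]/(\pi-c).
\]
An agreeing pair is lost precisely when $\theta>\pi-c$. The loss is $\eta\,1\{\eta<c\}$.

A rule of the second kind has a parameter $h\in(0,\theta_0]$. Let $J$ be the indicator of the points at distance less than $h$ from a multiple of $\pi$, and set
\[
T_1=1+\tfrac23J(x),\qquad T_2=1-\tfrac23J(y).
\]
A pair is lost precisely when $[x]$ and $[y]$ both lie in $[0,h)\cup(\pi-h,\pi)$. With $z_+=\max(z,0)$, agreeing pairs within the same interval contribute $2(h-\theta)_+$. Those in different intervals contribute the length of $[0,h)\cap(\eta-h,\eta)$. The loss is therefore
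\begin{equation}\label{loss}
2(h-\theta)_++(2h-\eta)_+-2(h-\eta)_+ .
\end{equation}

By hypothesis $r$ is convex on $[0,\pi/2]$, $r'(0)=-1$, and $r(\theta)+r(\pi-\theta)=r(0)$. Thus $r$ is concave on $[\pi/2,\pi]$, and $r'\ge0$ on $[\theta_0,\pi-\theta_0]$. Define
\[
r_0(\theta)=\int_0^{\theta_0}(h-\theta)_+\,r''(h)\,dh .
\]
This function equals $r$ on $[0,\theta_0]$ and vanishes beyond. It is convex, and $-1\le r_0'\le0$. We use the rules of the second kind with the weight $\frac12r''(h)\,dh$, whose total is $1/2$. By Eq.~(\ref{loss}) their loss is $r_0(\theta)+r_0(\eta/2)-r_0(\eta)$. What the first kind must supply is
\[
m(\eta)=r(\pi-\eta)-r_0(\pi-\eta)-r_0(\eta/2)+r_0(\eta).
\]
Since $2\theta_0\le\pi-\theta_0$, we have $m(\eta)=0$ for $\eta\ge\pi-\theta_0$. For smaller $\eta$,
\[
m(\eta)=r(0)-(r-r_0)(\eta)-r_0(\eta/2).
\]
On $[0,\pi/2]$ both subtracted functions are convex. So $m$ is concave there, with $m(0)=0$ and $m'(0)=1/2$. On $[\pi/2,\pi-\theta_0]$ we have
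\[
m'(\eta)=-r'(\eta)-\tfrac12r_0'(\eta/2)\le0 .
\]
Indeed, the second term vanishes for $\eta\ge2\theta_0$, while for $\pi/2\le\eta<2\theta_0$ concavity gives $r'(\eta)\ge r'(2\theta_0)\ge1/2$. Hence $m$ is nonincreasing and nonnegative on this interval. Altogether $m(\eta)/\eta$ is continuous and nonincreasing on $(0,\pi-\theta_0]$, and falls from $1/2$ to $0$. There is thus a measure $\nu$ on that interval, of total mass $1/2$, with $\nu\{c>\eta\}=m(\eta)/\eta$. The rules of the first kind, used with the weight $\nu$, have loss $m(\eta)$.

The two weights together form a probability distribution. The rule is drawn from it, independently of $\phi$, as part of $\lambda$. The total loss is $r(\theta)$, so that
\[
P(A=B,\ C_{\va\vb})=\gamma\,(1+g(\theta))/2 .
\]
Replacing $b$ by $b+\pi$ reverses $B$, keeps $T_2$, and turns $\theta$ into $\pi-\theta$. Hence $P(A\ne B,\ C_{\va\vb})=\gamma(1-g(\theta))/2$. Replacing $\phi$ by $\phi+\pi$ reverses both outcomes and keeps both delays, so the counted outcomes are unbiased. This proves the Lemma.

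For $g=\cos\theta$ the function $r$ has a double zero when $\gamma=\alpha$. At $\gamma=\gamma_*$ it vanishes at $\pi/4$ but changes sign there. We remove this obstacle with a small seventh harmonic. The device of multiplying angles has precedents in \cite{kri} and \cite{az}. Put
\[
\beta=\frac{\pi\gamma_*}{2\sqrt2}=0.97596\ldots,\qquad
w=\frac{1-\beta}{1+7\beta}=0.0030\ldots,\qquad
g(\theta)=\frac{\cos\theta-w\cos7\theta}{1-w}.
\]
Since $\cos7\theta=(2\cos6\theta-2\cos4\theta+2\cos2\theta-1)\cos\theta$, we have on $[0,\pi/2]$
\[
(1-w)g''=-\cos\theta+49w\cos7\theta\le-(1-245w)\cos\theta\le0 .
\]
The other conditions on $g$ are evident. With $\gamma=\gamma_*$ and $g(\pi/4)=1/\sqrt2$ we get
\[
r(\pi/4)=0,\qquad r'(\pi/4)=-1+\beta\,\frac{1+7w}{1-w}=0 .
\]
So the Lemma applies with $\theta_0=\pi/4$. Now include in $\lambda$ an independent integer $j\ge0$ with probabilities $(1-w)w^j$, and let the stations run the model of the Lemma on the angles $7^ja$ and $7^jb$. For every $j$ the coincidence probability is $\gamma_*$. The correlation of the counted pairs is therefore
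\[
\sum_{j\ge0}(1-w)w^jg(7^j\theta)
=\sum_{j\ge0}\bigl(w^j\cos7^j\theta-w^{j+1}\cos7^{j+1}\theta\bigr)=\cos\theta .
\]
This proves (I).

The same model settles the case of correlation $V\cos\theta$ with $1/\sqrt2\le V\le1$. The argument for Eq.~(\ref{bound}) gives $\gamma\le3/(2+\sqrt2\,V)$ for the least coincidence probability $\gamma$. For coplanar settings there is a local model with unbiased outcomes and correlation $(\cos\theta)/\sqrt2$ that counts every pair \cite{kri}, \cite{agt}. That model and ours both satisfy $2\gamma+\sqrt2\,\gamma V=3$. Since $\gamma$ and $\gamma V$ are linear under mixing, their mixtures attain the bound for every such $V$.

For (III) we apply the Lemma with $\gamma=\gamma_1$ and
\begin{equation}\label{g3}
g(\theta)=1-\frac{2\theta-\sin2\theta}{\pi}
=\frac1\pi\int_0^{2\pi}|\cos\psi|\cos\psi\;\sgn\cos(\psi-\theta)\,d\psi .
\end{equation}
Both expressions equal $1$ at $\theta=0$ and have the derivative $-(4/\pi)\sin^2\theta$. The conditions on $g$ are immediate. With $z=2(\pi-\theta)$, Eq.~(\ref{r}) becomes
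\[
r=\frac{\gamma_1z}{2}\Bigl(\mu+\frac{\sin z}{z}\Bigr).
\]
The maximum defining $\mu$ is attained in $(\pi,2\pi)$, so $r$ has a double zero $\theta_0\in(0,\pi/2)$. From $r'=-1+2\gamma_1\sin^2\theta$ we get $\sin^2\theta_0=1/(2\gamma_1)$ and $r'(2\theta_0)=3-2/\gamma_1$. As $4/5<\gamma_1<1$, it follows that $\pi/4<\theta_0<\pi/3$ and $r'(2\theta_0)>1/2$, as required.

Include in $\lambda$ an independent, uniformly distributed unit vector ${\bf n}$. Each station projects its setting on the plane orthogonal to ${\bf n}$ and runs this planar model on the direction obtained. The coincidence probability is $\gamma_1$ for almost every ${\bf n}$. The correlation is the mean of $g(\Delta)$, where $\Delta$ is the angle between the projections. Let ${\bf e}$ be a uniformly distributed unit vector in that plane. By Eq.~(\ref{g3}),
\[
E\,g(\Delta)=2E\Bigl[\frac{|\va\cdot{\bf e}|\,(\va\cdot{\bf e})}{1-(\va\cdot{\bf n})^2}\,\sgn(\vb\cdot{\bf e})\Bigr].
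\]
The vector ${\bf e}$ is uniform on the sphere. Given ${\bf e}$, we have $(\va\cdot{\bf n})^2=(1-(\va\cdot{\bf e})^2)\cos^2\omega$ with $\omega$ uniform. The conditional mean of $1/(1-(\va\cdot{\bf n})^2)$ is therefore $1/|\va\cdot{\bf e}|$. We are left with the integral familiar from \cite{gg},
\[
E\,g(\Delta)=2E\bigl[(\va\cdot{\bf e})\sgn(\vb\cdot{\bf e})\bigr]=\va\cdot\vb .
\]
This proves (III).

It remains to prove (II), where the multiplication of angles is not available. Let $\chi=\pm1$ be a colouring of the sphere with $\chi(-{\bf x})=-\chi({\bf x})$ almost everywhere. Let $\lambda=R$ be uniformly distributed in the orthogonal group $O(3)$, and put $A=\chi(R\va)$, $B=\chi(R\vb)$. The probability $D(\theta)=P(A\ne B)$ is continuous, with $D(0)=0$ and $D(\pi-\theta)=1-D(\theta)$. We shall find $\chi$ such that
\begin{equation}\label{goal}
1-D(\theta)\ge\gamma_*\cos^2(\theta/2)\qquad(0\le\theta\le\pi).
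\end{equation}
Replacing $\theta$ by $\pi-\theta$ then gives $D(\theta)\ge\gamma_*\sin^2(\theta/2)$. We reweight as Hall does \cite{hall}, setting
\[
\rho_{\va\vb}=\frac{\cos^2(\theta/2)}{1-D(\theta)}\ \text{ on }\{A=B\},\qquad
\rho_{\va\vb}=\frac{\sin^2(\theta/2)}{D(\theta)}\ \text{ on }\{A\ne B\},
\]
and $\rho_{\va\vb}=0$ on either set if it is null. These densities are at most $1/\gamma_*$ and give the right probability of agreement. The symmetry $R\to-R$ makes the outcomes unbiased. So (II) follows from Eq.~(\ref{goal}).

The hemisphere has $D=\theta/\pi$, which gives equality in Eq.~(\ref{goal}) at $\pi/4$ but the wrong slope. We must change the slope and keep the value $D(\pi/4)=1/4$, which is already the least possible \cite{kp}. Colourings with wavy, cogwheel-like boundaries have been studied in \cite{globe}, \cite{lla}, \cite{lla2}. The numerical work in \cite{lla} found cogwheels that nearly tie with the hemisphere at the angles $\pi/q$. We exhibit a family that ties exactly at $\pi/4$. For
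\[
0\le\sigma\le\sigma_*=(1-\beta)/16<0.00151
\]
put $\bar\sigma=\sigma(1-\sigma)$ and consider the closed curve
\[
{\bf p}(t)=\bigl((1-\sigma)\cos t+\sigma\cos15t,\ (1-\sigma)\sin t+\sigma\sin15t,\ 2\sqrt{\bar\sigma}\,\sin7t\bigr).
\]
It lies on the unit sphere, and ${\bf p}(t+\pi)=-{\bf p}(t)$. Its azimuth increases by $2\pi$ in one period, with derivative at least $1-14\sigma/(1-2\sigma)>0$. Hence it meets every meridian once, at a height that depends smoothly on the azimuth and on $\varepsilon=\sqrt\sigma$. Let $\chi=1$ above the curve and $\chi=-1$ below.

With $u=\tau-t$ and $v=\tau+t$, the addition formulas give for $k={\bf p}(t)\cdot{\bf p}(\tau)$
\begin{equation}\label{k}
k=(1-\sigma)^2\cos u+2\bar\sigma\cos7u+\sigma^2\cos15u-2\bar\sigma(1-\cos8u)\cos7v .
\end{equation}
Subscripts on $k$ will denote partial derivatives. Using $|\sin nu|\le n\sin u$ for $0\le u\le\pi$, we find
\begin{equation}\label{mono}
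-k_u\ge\bigl((1-\sigma)^2-226\bar\sigma-225\sigma^2\bigr)\sin u\ge(1-228\sigma)\sin u\ge0.65\sin u .
\end{equation}
Thus for each $v$ the function $k$ decreases strictly from $1$ to $-1$ on $0\le u\le\pi$. Also $k=0$ at $u=\pi/2$, and
\begin{equation}\label{quarter}
k=\frac1{\sqrt2},\qquad k_v=0,\qquad k_u=-\frac{1-16\sigma}{\sqrt2}\qquad\text{at }u=\frac\pi4 ,
\end{equation}
whatever the value of $v$.

We show first that $D(\pi/4)=1/4$ throughout the family. Let $M_\varepsilon({\bf x})$ be the mean of $\chi=\chi_\varepsilon$ over the circle of angular radius $\pi/4$ about ${\bf x}$. Such a circle meets the curve in finitely many points, because ${\bf x}\cdot{\bf p}(t)-1/\sqrt2$ is a nonzero trigonometric polynomial. By dominated convergence $M$ is jointly continuous in $\varepsilon$ and ${\bf x}$, and hence uniformly continuous.

Now let ${\bf x}={\bf p}(t)$. By Eqs.~(\ref{mono}) and (\ref{quarter}), and since $k$ is even in $u$, the circle meets the curve only at ${\bf p}(t\pm\pi/4)$. It does so transversally, because $k_\tau=k_u+k_v\ne0$ there. The two points are at distance $\pi/2$ from each other, so they are opposite points of the circle. Half of the circle therefore has each colour, and $M_\varepsilon$ vanishes on the curve.

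With normalized area measure, $F(\varepsilon)=\int\chi_\varepsilon M_\varepsilon$ equals $1-2D(\pi/4)$. Averaging over circles is a symmetric operator, so
\[
F(\varepsilon')-F(\varepsilon)=\int(\chi_{\varepsilon'}-\chi_\varepsilon)(M_{\varepsilon'}+M_\varepsilon).
\]
The first factor is supported on the strip between the two curves, whose width is $O(|\varepsilon'-\varepsilon|)$. On this strip the second factor tends uniformly to zero as $\varepsilon'\to\varepsilon$. Hence $F'=0$, and $D(\pi/4)$ keeps the value $1/4$ that it has for the hemisphere.

Next we express $D'$ as an integral along the curve. Identities of this type are classical in integral geometry \cite{san}, and we derive the one we need. Let $f$ be smooth with compact support in $(0,\pi)$, and define $G$ by $G(\cos\theta)=f(\theta)/\sin^2\theta$. Let $\Omega$ be the region above the curve, and write $k={\bf x}\cdot{\bf y}=\cos\theta$. Stokes' theorem, applied in ${\bf x}$ and then in ${\bf y}$, gives
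\begin{align*}
\oint\!\!\oint G(k)\,({\bf y}\cdot d{\bf x})({\bf x}\cdot d{\bf y})
&=\int_\Omega dS_{\bf x}\oint G(k)\,({\bf y}\times{\bf x})\cdot d{\bf y}\\
&=\int_\Omega\!\int_\Omega\bigl((1-k^2)G'(k)-2kG(k)\bigr)\,dS_{\bf x}\,dS_{\bf y}.
\end{align*}
The last integrand is $-f'(\theta)/\sin\theta$. Pairs of points at an angle between $\theta$ and $\theta+d\theta$ have measure $8\pi^2\sin\theta\,d\theta$, and a fraction $(1-D(\theta))/2$ of them lies in $\Omega\times\Omega$. The right side thus equals $4\pi^2\int f'D\,d\theta$. Since $k_tk_\tau=k_v^2-k_u^2$, the left side equals
\[
-2\int_0^{2\pi}dv\int_0^\pi\frac{f(\theta)}{\sin^2\theta}\,(k_u^2-k_v^2)\,du .
\]
We substitute $\sin\theta\,d\theta=|k_u|\,du$. As $f$ is arbitrary, $D$ is continuously differentiable on $(0,\pi)$ and
\begin{equation}\label{slope}
D'(\theta)\sin\theta=\frac1{2\pi^2}\int_0^{2\pi}\frac{k_u^2-k_v^2}{|k_u|}\,dv ,
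\end{equation}
where $u\in(0,\pi)$ is determined by $k(u,v)=\cos\theta$.

From now on $\sigma=\sigma_*$, so that $1-16\sigma=\beta$. We estimate the integrand of Eq.~(\ref{slope}) for each fixed $v$. By Eq.~(\ref{mono}) we may use $k$ in place of $u$ as the variable. Define, for $j=0$ and $j=2$,
\[
Q_j(k)=k_u^2-jk_v^2-(1-k^2),\qquad W(k)=2\beta^2(1-k^2)^2-(1-k^2).
\]
By Eq.~(\ref{quarter}), $Q_j=W$ at $k_0=1/\sqrt2$. Both vanish at $k=1$. Moreover
\[
\frac{dQ_j}{dk}=2(k_{uu}+k)-2j\,\frac{k_vk_{uv}}{k_u}.
\]
From Eq.~(\ref{k}) we have
\begin{gather*}
k_{uu}+k=-96\bar\sigma\cos7u-224\sigma^2\cos15u-2\bar\sigma(1+63\cos8u)\cos7v,\\
|k_v|\le28\sigma\sin^24u\le112\sigma\sin u,\qquad |k_{uv}|\le112\sigma|\sin8u| .
\end{gather*}
Together with Eq.~(\ref{mono}) and $\sigma<0.00151$ these give
\begin{align}
\Bigl|\frac{dQ_j}{dk}\Bigr|
&\le196\sigma+448\sigma^2+252\sigma|\cos8u|+\frac{4(112\sigma)^2}{0.65}|\sin8u|\notag\\
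&\le0.30+0.39|\cos8u|+0.18|\sin8u|<\frac34 ,\label{lip}
\end{align}
where the last step is the Cauchy--Schwarz inequality. On the other hand,
\begin{align*}
W(k)-W(k_0)&=(k_0-k)\,q_1(k),&q_1(k)&=(k_0+k)(3\beta^2-1-2\beta^2k^2),\\
W(k)&=-(1-k)\,q_2(k),&q_2(k)&=(1+k)\bigl(1-2\beta^2(1-k^2)\bigr).
\end{align*}
Here $2\beta^2=1.9050\ldots$. The function $q_1$ is concave on $[0,1]$, with $q_1(0)>1.3$ and $q_1(5/6)>0.82$. The function $q_2$ increases on $[5/6,1]$, with $q_2(5/6)>0.76$. Hence $q_1>3/4$ on $[0,5/6]$ and $q_2>3/4$ on $[5/6,1]$. Integrating Eq.~(\ref{lip}) from $k_0$ on the first of these intervals, and from $1$ on the second, we obtain
\[
Q_0\le W\ \text{ on }[0,k_0],\qquad Q_2\ge W\ \text{ on }[k_0,1].
\]

Recall that $\sqrt2\,\beta=\pi\gamma_*/2$. For $\pi/4\le\theta\le\pi/2$ the first inequality yields
\[
\frac{k_u^2-k_v^2}{|k_u|}\le|k_u|\le\frac{\pi\gamma_*}2\sin^2\theta .
\]
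For $0<\theta\le\pi/4$ the second shows that $k_u^2>2k_v^2$ and yields
\[
\frac{k_u^2-k_v^2}{|k_u|}\ge\sqrt{k_u^2-2k_v^2}\ge\frac{\pi\gamma_*}2\sin^2\theta .
\]
We insert these in Eq.~(\ref{slope}) and use $D'(\pi-\theta)=D'(\theta)$. It follows that $D'\le\frac12\gamma_*\sin\theta$ on $[\pi/4,3\pi/4]$, and that the reverse inequality holds on the rest of $(0,\pi)$. The function $1-D(\theta)-\gamma_*\cos^2(\theta/2)$ is therefore nonincreasing up to $\pi/4$, nondecreasing from there to $3\pi/4$, and nonincreasing from there to $\pi$. It vanishes at $\pi/4$ and at $\pi$, so it is nowhere negative. This proves Eq.~(\ref{goal}) and with it (II).

Statement (II) has two further readings. The formal setting of LG allows the set of counted pairs to depend on both settings in any way. Keeping a pair with probability $\gamma_*\rho_{\va\vb}$ shows that $\gamma_*$ is the exact threshold in that setting for all directions in space. Also, without any selection our colouring gives every pair of outcomes at least $\gamma_*$ times its singlet probability. So in any two-party game with nonnegative payoffs, spin measurements on one singlet earn at most $(2+\sqrt2)/3$ times the classical optimum, and the CHSH game attains this ratio. The corresponding bound for XOR games with unlimited entanglement is $1/\alpha$ \cite{chtw}.

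Two limitations should be stated. For local delays and all settings in space we have only placed the optimal coincidence probability between $\gamma_1$ and $\gamma_*$. Further, our models reproduce the outcomes counted in one given window, and not the distribution of arrival times. They do not affect experiments that use locally predefined time slots \cite{slots}.

In sum, time-related parameters can give the counted pairs a density that depends on both settings and yields the exact singlet correlations, with Einstein locality fully respected. For coplanar settings they can do so if and only if a fraction of at least $3/\sqrt2-2=0.1213\ldots$ of the pairs may go uncounted.

\end{document}
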